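\documentclass[leqno]{article}
\usepackage{amssymb,amsmath}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill$\square$\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\eps}{\varepsilon}

\title{\bf Word length and navigation in universal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
Let $n\geq 3$ and $k\geq 0$ be fixed integers and let $R=\Z[x_1,\ldots,x_k]$. By Suslin \cite{Su}, the universal lattice $\SL_n(R)$ is generated by the finitely many elementary matrices $e_{ij}(1)$ and $e_{ij}(x_l)$. We write $\ell(g)$ for the word length of $g$ in these generators. For a polynomial or a matrix of polynomials $g$, let $\deg g$ be the total degree, let $\|g\|$ be the sum of the absolute values of all coefficients, and put $h(g)=\log\|g\|$. Degree and height are subadditive on products, so that
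\[
\deg g+h(g)=O(\ell(g)+1).
\]
For $k=0$, A.~Lubotzky, S.~Mozes and M.~S.~Raghunathan \cite{LMR1}, \cite{LMR2} proved the converse inequality.

\medskip\noindent
{\bf Theorem} {\it There is a constant $c$ with $\ell(g)\leq c\,h(g)$ for all $g\in\SL_n(\Z)$.}

\medskip\noindent
Riley \cite{Ri} later constructed such short words from the Euclidean algorithm. For $k\geq 1$ there is no Euclidean algorithm, and the problem is whether the word metric is still governed by the size of the entries. To our knowledge, no polynomial bound was available even for $\SL_3(\Z[x])$. We solve this problem for all $n\geq 3$ and all $k$.

\begin{itheorem}\label{metric}
{\rm (i)} There is a constant $c=c(n,k)$ such that
\[
\ell(g)\leq c\,\big(\deg g+h(g)\big)^c\qquad\text{for all } g\in\SL_n(R).
\]
{\rm (ii)} For every $d$ there is a constant $c_d=c_d(n,k)$ such that $\ell(g)\leq c_d\,h(g)$ for all $g\in\SL_n(R)$ of degree at most $d$.
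\end{itheorem}

Part (i) is a consequence of the fact that short words can be found efficiently.

\begin{itheorem}\label{algo}
There is a deterministic algorithm which writes a given $g\in\SL_n(R)$ as a word in the generators, using a number of bit operations which is polynomial in $\deg g+h(g)$.
\end{itheorem}

\noindent{\bf Remarks.}
1. For $k\geq 1$ the bound in (i) cannot be linear. Counting the matrices $e_{12}(f)$ shows that the exponent must be at least $k+1$, and that $c_d$ grows at least like $d^k$. We make no attempt to optimize the exponent, and our proof of (ii) gives no value for $c_d$.

\smallskip\noindent
2. Over a field, Park and Woodburn \cite{PW} turned Suslin's theorem into an algorithm, whose termination rests on the ascending chain condition. For the related problem of completing unimodular rows over a field, degree bounds and bounds on the number of field operations were obtained in \cite{FG}, \cite{Ca}; see \cite{MY} for completion by elementary operations over an infinite field. Our results concern the coefficient ring $\Z$, where the growth of the integers has to be controlled as well. In section~\ref{variants} we also complete unimodular rows over $R$ in polynomial time. No factorization of integers or of polynomials is used.

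\smallskip\noindent
3. We count letters in a finite generating set. Whether a bounded number of elementary matrices with arbitrary entries suffices over $R$ is a different question (cf.\ \cite{vdK}), which we do not answer.

\smallskip\noindent
4. Localization, patching and inversion of monic polynomials are the methods of Quillen \cite{Qu} and Suslin \cite{Su}. The difficulty lies in the long chains of reductions, in which every step may multiply the size of the data. Each of our three local arguments (sections~\ref{pairs}--\ref{valuation}) constructs a chain whose members can be computed {\em directly from the input}, so that only neighbouring members have to be compared.

\section{Results of Suslin, Quillen and Aschenbrenner}\label{tools}

This section contains our conventions on algorithms and the known results which we use. A {\em factorization} of a matrix over a ring is an expression as a product of elementary matrices with entries in that ring. Standard basis vectors are denoted by $\eps_i$.

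\bigskip\noindent
\underline{1. Computations in polynomial rings.}

\medskip
All our algorithms work with polynomials over $\Z$ in at most $k+2$ variables. They are written densely, with binary coefficients, and the {\em size} of an object is the length of its description. Sums and products of lists of polynomials or of $n\times n$ matrices, substitutions, determinants of any order, exact quotients and greatest common divisors can be computed in polynomial time \cite{Ba}, \cite{Br}. So can solutions of systems of linear equations over $\Z$ \cite{KB}. By Gelfond's inequality, the size of a divisor of $f\neq 0$ is polynomially bounded in that of $f$. Moreover, $f$ has at most $\deg f+\log_2\|f\|$ prime factors, counted with multiplicity.

\begin{theorem}[\cite{As}, Theorem A]\label{asch}
Let $f_0,\ldots,f_m\in R$ have degree at most $d\geq 1$ and coefficients of absolute value at most $e^h$. If $f_0\in(f_1,\ldots,f_m)$, then $f_0=\sum f_ic_i$ with $\deg c_i\leq(2d)^{C}(h+1)$, where $C$ depends only on $k$.
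\end{theorem}

By solving a linear system over $\Z$, one can therefore decide ideal membership and compute the $c_i$ in polynomial time.

\bigskip\noindent
\underline{2. Computations in local rings.}

\medskip
Throughout, $\cO$ is a local domain with maximal ideal $\m$ and residue field $\kappa$. A bar denotes reduction modulo $\m$, and zeros of polynomials in $\kappa[x]$ are taken in an algebraic closure of $\kappa$. A polynomial in $\cO[x]$ is {\em almost monic} if its leading coefficient is a unit.

We speak of the {\em effective case} if $\cO=A_\p$, where $A$ is a polynomial ring over $\Z$ in at most $k$ variables. Elements of $\cO$ are then given as fractions with denominator outside $\p$, and algorithms may ask an oracle whether an element of $A$ belongs to $\p$. The phrase ``one can find'' has the following meaning: the object in question exists, and in the effective case it is computed by a polynomial time oracle algorithm, with algorithm and time bound independent of $\p$. The oracle will be removed in section~\ref{cover}.

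In the effective case a linear system over $\cO$ with unit determinant is solved by Cramer's rule. For an arbitrary matrix over $\cO$, successive bordering finds a largest minor which is nonzero in $\kappa$. Hence linear systems over $\kappa$ can be solved, the solutions being represented by lifts to $\cO$. This includes quotients and greatest common divisors in $\kappa[x]$. If $f$ is almost monic and $\bar f,\bar b$ are coprime, then multiplication by $b$ on the free $\cO$-module $\cO[x]/(f)$ has unit determinant. Thus one can find $u,v\in\cO[x]$ with
\begin{equation}\label{bezout}
fv-bu=1.
\end{equation}

\bigskip\noindent
\underline{3. Patching.}

\medskip
We recall two identities of Suslin (\cite{Su}; see also \cite{PW}, \S2). Let $v$ be a column and $w$ a row of length $n$ with $wv=0$. If $w_l=0$ and $v'=v-v_l\eps_l$, then
\begin{equation}\label{S1}
I+vw=(I+v_l\eps_lw)\,[\,I+v'\eps_l^t,\;I+\eps_lw\,],
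\end{equation}
where $[a,b]=aba^{-1}b^{-1}$. This gives a factorization of length at most $5n$. If, instead, $w'$ is a row with $w'v=1$, then
\begin{equation}\label{S2}
w=\sum_{i<j}(w_iw'_j-w_jw'_i)(v_j\eps_i^t-v_i\eps_j^t).
\end{equation}
The next two statements are the Quillen--Suslin patching argument. We include the proofs because we need their cost.

\begin{lemma}\label{dilation}
Let $A$ be a domain, $0\neq a\in A$, and let $u(x)$ be an $n\times n$ matrix with a given factorization over $A[1/a][x]$. Then there are an integer $N$ and a factorization of $u(x+a^Nz)u(x)^{-1}$ over $A[x,z]$. If $A$ is a polynomial ring over $\Z$ in at most $k$ variables, these and $a^N$ are computable in polynomial time.
\end{lemma}

\begin{pf}
Let $u=e_1\cdots e_L$ and $\gamma_s=e_1(x+z)\cdots e_{s-1}(x+z)$. Then $u(x+z)u(x)^{-1}$ is the product, for $s=L,\ldots,1$, of the matrices
\[
\gamma_s\,e_s(x+z)e_s(x)^{-1}\gamma_s^{-1}=I+z\lambda vw .
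\]
Here $\lambda\in A[1/a][x,z]$, $v$ is a column of $\gamma_s$ and $w$ is a row of $\gamma_s^{-1}$ with $wv=0$. Another row $w'$ of $\gamma_s^{-1}$ satisfies $w'v=1$. By \eqref{S2}, this matrix is a product of matrices
\[
I+z\mu\,\tilde v\,(\tilde v_j\eps_i^t-\tilde v_i\eps_j^t),
\]
where $\tilde v=a^mv$ has entries in $A[x,z]$ and $\mu\in A[1/a][x,z]$. Choose $N$ such that all $a^N\mu$ lie in $A[x,z]$, replace $z$ by $a^Nz$, and apply \eqref{S1}, which is possible since $n\geq 3$. Each $\gamma_s$ is computed as a product of a list, and it undergoes only a bounded number of further operations.
\end{pf}

\begin{corol}\label{patch}
Let $u\in\SL_n(A[x])$ and $F=\sum_{i=1}^m a_ic_i$ with $a_i,c_i\in A$. Factorizations of the matrices $u(x+a_iz)u(x)^{-1}$ over $A[x,z]$ yield a factorization of $u(Fx)u(0)^{-1}$ over $A[x]$, in polynomial time for $A$ as above.
\end{corol}

\begin{pf}
Put $s_i=\sum_{l\leq i}a_lc_l$. Substituting $s_{i-1}x$ for $x$ and $c_ix$ for $z$ gives a factorization of $u(s_ix)u(s_{i-1}x)^{-1}$. Multiply these together.
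\end{pf}

\section{Unimodular pairs}\label{pairs}

The existence statement in the following proposition is known. Murthy's proof (\cite{GM}; \cite{PW}, \S5) repeatedly kills a constant term and divides by $x$. We use the same kind of step, but we arrange that all intermediate pairs are given by Hankel determinants of a single sequence, like the entries of a Pad\'e table \cite{Gr}.

\begin{prop}\label{pairprop}
Let $M\in\SL_2(\cO[x])$ have first row $(f,b)$ with $f$ almost monic. Then one can find a factorization of $M\oplus 1\in\SL_3(\cO[x])$.
\end{prop}

\begin{pf}
Two matrices in $\SL_2$ with the same first row differ by an elementary matrix. So we may work with unimodular pairs, each equipped with some completion. We write $(p,q)\sim(p',q')$ if the completions, enlarged to $3\times 3$ matrices, are transformed into each other by a bounded number of explicit elementary row and column operations. Multiplication by $\diag(\lambda,\lambda^{-1})$ for a unit $\lambda$, or by a signed permutation matrix of determinant one, is of this kind. In particular, we may add a multiple of one entry of a pair to the other, and $(p,q)\sim(q,-p)$. We also need the Mennicke relation
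\begin{equation}\label{menn}
(xp,q)\sim(p,q)\quad\text{if $(xp,q)$ is unimodular.}
\end{equation}
To see it, let $xpv-qu=1$ and write $q=q_0+xq_1$ with $q_0\in\cO^\times$. We have the sequence of operations
\[
\begin{pmatrix}xp&q&0\\u&v&0\\0&0&1\end{pmatrix}\to
\begin{pmatrix}0&q&-x\\u&v&0\\p&0&1\end{pmatrix}\to
\begin{pmatrix}0&q_0&0\\u&v&xv/q_0\\p&q_1&q/q_0\end{pmatrix}\to
\begin{pmatrix}0&1&0\\u&0&xv\\p&0&q\end{pmatrix}.
\]
Exchanging rows $1,3$ and columns $2,3$ gives $M'\oplus 1$, where $M'$ has first row $(p,q)$. The two signs are corrected by $\diag(1,1,-1)$, which commutes with $M'\oplus 1$. This proves \eqref{menn}. The same relation holds in the second entry.

We may now assume that $f$ is monic of degree $d\geq 1$ and $\deg b<d$. For $0\leq i<2d$, let $c_i$ be the coefficient of $x^{d-1}$ in the remainder of $b^{-1}x^i$ modulo $f$, and put $c_i=0$ for $i\geq 2d$. Let $\varphi_j:\cO[x]\to\cO$ be the linear form with $\varphi_j(x^i)=c_{i+j}$. We say that $(p,q)$ has {\em type} $(j,e)$ if $p$ is monic of degree $e$, $\deg q<e$, and
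\begin{equation}\label{type}
\varphi_j(px^a)=0,\qquad \varphi_j(qx^a)=\delta_{a,e-1}\qquad(0\leq a<e).
\end{equation}
The pair $(f,b)$ has type $(0,d)$, and $(1,0)$ is the only pair of type $(j,0)$.

\medskip\noindent
{\it Claim:} If a pair of type $(j,e)$ exists, then $(c_{j+a+a'})_{0\leq a,a'<e}$ is invertible over $\cO$.

\medskip\noindent
Otherwise, working over $\kappa$, there is a polynomial $w\neq 0$ of degree $r<e$ with $\varphi_j(wx^a)=0$ for $a<e$. Write $qx^{e-1-r}=sp+\rho$ with $\deg\rho<e$. Then $\deg(ws)\leq e-2$, so $\varphi_j(wsp)=0$ by \eqref{type}, and $\varphi_j(w\rho)=0$. Hence $\varphi_j(qwx^{e-1-r})=0$. But by \eqref{type} this value is the leading coefficient of $w$. The claim follows.

\medskip
Let $(p,q)$ be unimodular of type $(j,e)$ with $e\geq 1$. If $q(0)$ is a unit, put
\[
p'=\frac1x\Big(p-\frac{p(0)}{q(0)}\,q\Big),\qquad q'=q-\mu p',
\]
where $\mu$ is the coefficient of $x^{e-1}$ in $q$. Recall that $\varphi_{j+1}(w)=\varphi_j(xw)$. For $a<e-1$ we obtain $\varphi_{j+1}(p'x^a)=0$ and $\varphi_{j+1}(q'x^a)=\varphi_j(qx^{a+1})=\delta_{a,e-2}$. Thus $(p',q')$ has type $(j+1,e-1)$. If $q(0)$ is not a unit, then $p(0)$ is, and we put
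\[
q'=\frac1x\Big(q-\frac{q(0)}{p(0)}\,p\Big),\qquad p'=p-\varphi_j(px^e)\,q'.
\]
For $a<e$ we obtain $\varphi_{j+1}(q'x^a)=\delta_{a,e-1}$ and $\varphi_{j+1}(p'x^a)=0$. Thus $(p',q')$ has type $(j+1,e)$. In both cases $(p',q')$ is unimodular, and $(p,q)\sim(p',q')$ by \eqref{menn}.

By the claim, no pair has type $(j,e)$ with $j\geq 2d$ and $e\geq 1$. So we reach $(1,0)$ in at most $2d$ steps. In the effective case, after every step we recompute the new pair from the $c_i$ by applying Cramer's rule to \eqref{type}, and we recompute its completion by \eqref{bezout}. The data entering each step then have size bounded by one fixed polynomial in the size of $M$.
\end{pf}

\section{Opposite frames}\label{frames}

Let $\cO\langle x\rangle$ be the localization of $\cO[x]$ at the monic polynomials. Its elements are given as fractions with monic denominator. A polynomial is a unit of $\cO\langle x\rangle$ if and only if it is almost monic. In this section we prove an effective form of Suslin's theorem that a factorization over $\cO\langle x\rangle$ implies one over $\cO[x]$. We start with a general position lemma which is valid for every residue field.

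\begin{lemma}\label{position}
Let $f\in\cO[x]$ with $\bar f\neq 0$, let $c,v\in\cO[x]^m$, and let $N$ be given in unary. One can find a monic $G\in\cO[x]$ of degree $>N$ such that $\bar c+\bar G\bar v$ vanishes at a zero of $\bar f$ only if both $\bar c$ and $\bar v$ vanish there.
\end{lemma}

\begin{pf}
Only the zeros of $\bar f$ matter, so we may assume $f$ monic. Let $s$ be the greatest common divisor of $\bar f$ and the entries of $\bar c$. Let $G_0$ be a lift, of the same degree, of $\bar f/\gcd(\bar f,s^{\deg f})$. At a zero $\alpha$ of $\bar f$ we have $\bar G_0(\alpha)=0$ if and only if $\bar c(\alpha)\neq 0$. Take $G=G_0+x^{N+1}f$.
\end{pf}

Applying this repeatedly, and then \eqref{bezout}, gives the

\begin{corol}\label{coprime}
Let $f$ be almost monic and $m\leq n$. If $\bar f,\bar b_1,\ldots,\bar b_m$ have no common zero, one can find $b=b_1+\sum_{i\geq 2}G_ib_i$ and $u,v$ with $fv-bu=1$.
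\end{corol}

\begin{defi}
Let $2\leq r\leq n$. A frame is a sequence $C=(c_1,\ldots,c_{r-1})$ of columns in $\cO[x]^r$. Two frames $C,C'$ are opposite if
\begin{equation}\label{opp}
\det(c_1,\ldots,c_i,c'_1,\ldots,c'_{r-i})
\end{equation}
is almost monic for $1\leq i<r$. The frame of an $r\times r$ matrix consists of its first $r-1$ columns.
\end{defi}

\begin{lemma}\label{perturb}
If $C$ is opposite to $C'$ and to $C''$, one can find $\beta\in\SL_r(\cO[x])$ whose frame is opposite to $C'$ and to $C''$.
\end{lemma}

\begin{pf}
We change the columns of $C$ one after the other. Suppose that $\bar c_1\wedge\cdots\wedge\bar c_{i-1}$ has no zero, and put
\[
\omega(p)=\bar c_1\wedge\cdots\wedge\bar c_{i-1}\wedge\bar p\qquad(p\in\cO[x]^r).
\]
The vectors $\omega(\eps_l)$ have no common zero, and they span a space of dimension $r-i+1\geq 2$ over $\kappa(x)$. Since $C$ is opposite to $C'$, we have $\omega(c_i)\neq 0$. Let $f_0$ lift a nonzero coordinate of $\omega(c_i)$. By $r$ applications of lemma~\ref{position}, we find $p$ such that $\omega(p)$ does not vanish at any zero of $\bar f_0$. Adding some $f_0\eps_l$ to $p$ if necessary, we may assume that $\omega(p)$ and $\omega(c_i)$ are linearly independent over $\kappa(x)$. They have no common zero. Let $f_1$ lift a nonzero $2\times 2$ minor formed from these two vectors. Lemma~\ref{position} gives a monic $G$ such that $\omega(p+Gc_i)$ does not vanish at the zeros of $\bar f_1$. It does not vanish elsewhere either, by linear independence.

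We choose $\deg G$ larger than the degrees of all determinants \eqref{opp}, for $C'$ and for $C''$, with $p$ in the place of $c_i$. Replacing $c_i$ by $p+Gc_i$ then leaves the leading coefficients of the determinants \eqref{opp} unchanged.

After $r-1$ such steps, the reductions of the maximal minors of $C$ have no common zero. The almost monic polynomial $\det(c_1,\ldots,c_{r-1},c'_1)$ is a linear combination of these minors. By corollary~\ref{coprime}, we can express $1$ as a linear combination of them. This supplies the last column of $\beta$.
\end{pf}

We call a square matrix over $\cO\langle x\rangle$ {\em admissible} if all its leading principal minors are units. Elementary matrices are admissible.

\begin{prop}\label{inversion}
Let $r\leq n$ and let $g\in\SL_r(\cO[x])$ be given as a product $t_1\cdots t_L$ of admissible matrices. Then one can find a factorization of $g\oplus I_{n-r}$ over $\cO[x]$.
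\end{prop}

\begin{pf}
We use induction on $r$, the case $r=1$ being trivial. Assume first that $g$ itself is admissible, and write
\[
g=\begin{pmatrix}f&\rho\\ \sigma&T\end{pmatrix}
\]
with $f$ almost monic. The Schur complement $T_1=T-\sigma\rho/f$ is admissible, because its leading minors are leading minors of $g$ divided by $f$. By corollary~\ref{coprime}, we find a lower unitriangular matrix $E$ over $\cO[x]$ such that $g(1\oplus E)$ has first row $(f,b,a_3,\ldots,a_r)$, where $(f,b)$ is the first row of a matrix $M\in\SL_2(\cO[x])$. Put
\[
Y=(M^{-1}\oplus I_{r-2})\prod_{j\geq 3}e_{1j}(-a_j).
\]
Then
\[
g\,(1\oplus E)\,Y=\begin{pmatrix}1&0\\ *&g'\end{pmatrix},\qquad g'\in\SL_{r-1}(\cO[x]).
\]
The lower right $(r-1)\times(r-1)$ block $W$ of $Y$ is upper triangular with diagonal $(f,1,\ldots,1)$. The last $r-1$ columns of $(1\oplus E)Y$ are annihilated by the first row of $g$, and therefore $g'=T_1EW$. This is a product of three admissible matrices. The induction hypothesis applies to $g'$, and proposition~\ref{pairprop} applies to $M$. This settles the admissible case.

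In general, put $\gamma_j=t_1\cdots t_j$. Multiply $\gamma_j$ by a monic common denominator (by $1$ if $j=0$ or $j=L$). Let $C_j$ be the frame of the resulting matrix, and let $C'_j$ consist of its columns $r,r-1,\ldots,2$. The determinant formed by the first $i$ columns of $\gamma_{j+1}$ and the last $r-i$ columns of $\gamma_j$ is $\det\gamma_j$ times the $i$-th leading minor of $t_{j+1}$. Hence neighbours in the sequence
\[
C_0,\;C'_0,\;C_1,\;C'_1,\;\ldots,\;C'_{L-1},\;C_L
\]
are opposite. Put $\beta_0=I$ and $\beta_L=g$. For $0<j<L$, lemma~\ref{perturb} gives $\beta_j\in\SL_r(\cO[x])$ whose frame is opposite to $C'_{j-1}$ and $C'_j$. Next, we apply the lemma to $C'_j$ and the frames of $\beta_j$ and $\beta_{j+1}$. We reverse the order of the columns of the resulting matrix and adjust one sign. This yields $\beta'_j\in\SL_r(\cO[x])$ such that $\beta_j'^{-1}\beta_j$ and $\beta_j'^{-1}\beta_{j+1}$ are admissible. Now
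\[
g=\prod_{j=0}^{L-1}\big(\beta_j'^{-1}\beta_j\big)^{-1}\big(\beta_j'^{-1}\beta_{j+1}\big),
\]
and the admissible case applies to every bracket. The applications of lemma~\ref{perturb} are nested only two deep, whatever the value of $L$, and the induction has depth at most $n$. So the running time is polynomial.
\end{pf}

\section{Valuation rings}\label{valuation}

The modules $L_j$ below are those which occur in the theory of order bases \cite{BL}.

\begin{prop}\label{valprop}
If $\cO$ is a valuation ring, one can find a factorization of any given $g\in\SL_n(\cO[x])$.
\end{prop}

\begin{pf}
Put $y=1/x$ and $B=\cO[y]_{(\m,y)}$. This is a local subring of $\cO\langle x\rangle$. Let $d\geq 1$ bound the degrees of $g$ and $g^{-1}$. Then
\[
y^dgB^n=\{w\in B^n \mid y^dg^{-1}w\equiv 0 \bmod y^{2d}\}.
\]
Since $B/y^{2d}=\cO[y]/y^{2d}$, the congruence amounts to the vanishing of $m=2nd$ coefficients $\lambda_1(w),\ldots,\lambda_m(w)\in\cO$. We order them by increasing powers of $y$ and put $L_j=\bigcap_{i\leq j}\ker\lambda_i$. These are $B$-modules with $yL_j\subset L_{j+1}\subset L_j$.

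If $L_j$ is free of rank $n$, then $\lambda_{j+1}$ identifies $L_j/L_{j+1}$ with a finitely generated ideal of $\cO=B/y$. Such an ideal is zero or free of rank one. Hence either $L_{j+1}=L_j$, or a basis of $L_{j+1}$ arises from a suitable basis of $L_j$ by multiplying one vector by $y$. So all $L_j$ are free. Let the columns of $\gamma_j$ be a basis of $L_j$, with $\gamma_0=I$ and $\gamma_m=y^dg$. Then $\det\gamma_j\in y^{r_j}B^\times$, where $r_j$ is the rank of $(\lambda_1,\ldots,\lambda_j)$.

The matrix $\gamma_j^{-1}\gamma_{j+1}$ has entries in $B$, it has rank at least $n-1$ modulo the maximal ideal of $B$, and its determinant is a unit of $\cO\langle x\rangle$. It therefore becomes admissible after a permutation of its rows and columns. A permutation matrix is a product of boundedly many admissible matrices. Thus
\[
g=x^d\prod_{j=0}^{m-1}\gamma_j^{-1}\gamma_{j+1}
\]
is a product of $O(d)$ admissible matrices, and proposition~\ref{inversion} applies.

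It remains to compute each $\gamma_j$ directly in the effective case. A reduced fraction lies in $A_\p$ if and only if its denominator is outside $\p$, so we can compare valuations. Apply Gaussian elimination to the matrix of $\lambda_1,\ldots,\lambda_j$ on $(\cO[y]/y^{2d})^n$, always taking a pivot of least valuation in the remaining block. The entries of that block are quotients of minors of the original matrix, and we compute them as such. Every pivot divides its row. Hence the solutions with one free variable equal to $1$ and the others equal to $0$ have entries in $\cO$ and form a basis of the kernel. We compute them by Cramer's rule. Together with the $y^{2d}\eps_i$, they generate $L_j$. By Nakayama's lemma, some $n$ of these generators form a basis. We try all subsets of $n$ elements until the determinant lies in $y^{r_j}B^\times$.
\end{pf}

\section{Finite coverings}\label{cover}

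We order the monomials of $R$ lexicographically, with $x_k$ as the most significant variable. Let $S\subset R$ be the multiplicative set of polynomials with leading coefficient~$1$. The first lemma is a quantitative case of the monic polynomial theorem of Bass and Suslin.

\begin{lemma}\label{monic}
If $a,b\in R$ have no common prime factor, then $(a,b)$ contains an element of $S$ whose size is polynomially bounded in the sizes of $a$ and $b$.
\end{lemma}

\begin{pf}
The assertion is clear if $k=0$ or $ab=0$. We use induction on $k$ and write $R=A[x]$ with $x=x_k$. The ideal $J=(a,b)$ contains a nonzero $r\in A$ of polynomial size: take $a$ or $b$ if one of them lies in $A$, and their resultant otherwise. We may assume $r\neq\pm 1$.

Let $\pi$ be a prime factor of $r$ and write $r=\pi^er_\pi$ with $\pi\nmid r_\pi$. One of $a,b$, say $a$, is not divisible by $\pi$. Write $a=a_0+a_1$, where $a_1$ collects the powers of $x$ whose coefficients are divisible by $\pi$. The leading coefficient $c_\pi\in A$ of $a_0$ is prime to $\pi$. We have $a_0^e\equiv(-a_1)^e$ modulo $a$, and $r$ divides $r_\pi a_1^e$. Hence $r_\pi a_0^e\in J$.

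Multiply these elements, for the various $\pi$, by powers of $x$ so that they have the same degree $m$, and add them. We obtain $H\in J$ with leading coefficient $r'=\sum_\pi r_\pi c_\pi^{e(\pi)}$, and $r'$ is prime to $r$. By induction, some $ur+u'r'$ with $u,u'\in A$ lies in $S$ and has polynomial size. By theorem~\ref{asch}, $u$ and $u'$ may be taken of polynomial size. Then $urx^m+u'H\in J\cap S$. The number of the $\pi$, the exponents $e$ and the sizes of the $r_\pi$ are polynomially bounded by section~\ref{tools}.1.
\end{pf}

In particular, a prime ideal $\p$ disjoint from $S$ contains no two non-associate prime elements. So it is principal, and $R_\p$ is a valuation ring.

\begin{lemma}\label{test}
Let $\Sigma=\{1\}$ or $\Sigma=S$. Given $a_1,\ldots,a_m\in R$, one can decide in polynomial time whether $J=(a_1,\ldots,a_m)$ meets $\Sigma$, and if so compute $c_i$ with $\sum a_ic_i\in\Sigma$. The ideal $J$ meets $S$ if and only if $\gcd(a_1,\ldots,a_m)\in\pm S$.
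\end{lemma}

\begin{pf}
For $\Sigma=\{1\}$ use theorem~\ref{asch}. Let $\Sigma=S$. We may assume $a_1\neq 0$. Let $\delta$ be the greatest common divisor, with positive leading coefficient. If $\delta\notin S$, then no multiple of $\delta$ lies in $S$. Suppose $\delta\in S$ and put $a=a_1/\delta$. For each prime factor $\pi$ of $a$ choose $i(\pi)$ with $\pi\nmid a_{i(\pi)}/\delta$. Then
\[
b=\sum_{\pi\mid a}\frac{a}{\pi^{v_\pi(a)}}\cdot\frac{a_{i(\pi)}}{\delta}
\]
is prime to $a$, and $\delta\cdot(a,b)\subset J$. By lemma~\ref{monic} and theorem~\ref{asch}, there are $c_i$ with $\sum a_ic_i\in S$ whose degrees obey a fixed polynomial bound. For each of the polynomially many possible leading monomials, the existence of such $c_i$ is a system of linear equations over $\Z$. The algorithm only has to solve these systems.
\end{pf}

We now dispense with the oracle. The prime ideal is specified only as far as the computation requires, in the spirit of dynamic evaluation \cite{DDD}.

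\begin{prop}\label{simulate}
Let $\Sigma=\{1\}$ or $\Sigma=S$. Suppose that, on a given input and for every prime $\p\subset R$ disjoint from $\Sigma$, an oracle algorithm stops within time $T$ and returns data which include an element $a\in R\setminus\p$. Then, without an oracle and in time polynomial in $T$ and the size of the input, one can compute a list of such outputs whose elements $a_1,\ldots,a_m$ generate an ideal meeting $\Sigma$.
\end{prop}

\begin{pf}
Suppose that $a_1,\ldots,a_m$ have been computed ($m\geq 0$) and generate an ideal disjoint from $\Sigma$. We run the algorithm once more and maintain an ideal $J$, initially $(a_1,\ldots,a_m)$. When asked whether $b\in\p$, we use lemma~\ref{test}. If $J+(b)$ is disjoint from $\Sigma$, we answer yes and replace $J$ by $J+(b)$. Otherwise we answer no. At every moment there is a prime $\p\supset J$ disjoint from $\Sigma$, and any such prime is consistent with all answers given so far. Hence the run stops within $T$ steps, its output is the correct one for such a prime, and $a_{m+1}\notin(a_1,\ldots,a_m)$.

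All $a_i$ have size at most $T$. They lie in a lattice $\Z^D$, with $D$ polynomial in $T$, and the subgroups $\Z a_1+\cdots+\Z a_m$ increase strictly. Each step raises the rank, or it divides the covolume in the real span by at least $2$. This covolume is at least $1$, and its logarithm is $O(DT)$ by Hadamard's inequality. So there are $O(D^2T)$ runs.
\end{pf}

\section{Proof of the main theorems}\label{mainsect}

{\bf Proof of theorem~\ref{algo}:} We first compute a factorization of $g$ over $R$, by induction on $k$. For $k=0$ we apply the Euclidean algorithm to the columns. Let $k\geq 1$.

\medskip\noindent
{\it Step 1.} Put $u(t)=g(tx_1,\ldots,tx_k)\in\SL_n(R[t])$. For a prime $\p$ disjoint from $S$, the ring $R_\p$ is a valuation ring. Proposition~\ref{valprop} gives a factorization of $u$ over $R_\p[t]$. It is defined over $R[1/a][t]$, where $a\notin\p$ is the product of its denominators. Lemma~\ref{dilation} then gives the element $a^N\notin\p$, together with a factorization of $u(t+a^Nz)u(t)^{-1}$. We apply proposition~\ref{simulate} with $\Sigma=S$ to this procedure. By lemma~\ref{test} and corollary~\ref{patch}, we obtain $F\in S$ and a factorization of $u(Ft)u(0)^{-1}$ over $R[t]$. Put $t=1/F$. Since $u(0)\in\SL_n(\Z)$, we get a factorization of $g$ over $R[1/F]$.

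\medskip\noindent
{\it Step 2.} Let $D=\deg F+2$. The automorphism
\begin{equation}\label{nagata}
x_1\mapsto x_1,\qquad x_i\mapsto x_i+x_1^{D^{i-1}}\quad(2\leq i\leq k)
\end{equation}
and its inverse are computable in polynomial time, and it makes $F$ monic in $x=x_1$ over $A=\Z[x_2,\ldots,x_k]$. After applying it, we have written $g$ as a product of admissible matrices over $A_\p\langle x\rangle$, for every prime $\p$ of $A$. Proposition~\ref{inversion} gives a factorization over $A_\p[x]$. We patch as in step~1, now over $A$ and with $\Sigma=\{1\}$. The result is a factorization of $g\cdot(g|_{x=0})^{-1}$ over $R$. The induction hypothesis applies to $g|_{x=0}\in\SL_n(A)$.

\medskip\noindent
{\it Step 3.} It remains to convert a matrix $e_{ij}(f)$ into a word. For distinct $i,j,l$ we have
\begin{equation}\label{comm}
e_{ij}(ab)=[e_{il}(a),e_{lj}(b)].
\end{equation}
If $\mu$ is a product of $m\geq 1$ factors from $\{2,x_1,\ldots,x_k\}$, repeated halving of this product gives a word of length $O(m^2)$ for $e_{ij}(\mu)$. The binary expansions of the coefficients express $f$ as a sum of polynomially many terms $\pm 1$ and $\pm\mu$. This proves theorem~\ref{algo}, and with it theorem~\ref{metric}\,(i). \hfill$\square$

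\bigskip
For part (ii) we use the existence statements of the preceding sections, which hold for arbitrary local domains. They give the following $K_1$-analogue of the theorem of Lequain and Simis \cite{LS}, for which we claim no novelty.

\begin{prop}\label{bezoutprop}
Let $\Lambda$ be a B\'ezout domain and $g\in\SL_n(\Lambda[x_1,\ldots,x_k])$. Then $g\,g(0)^{-1}$ has a factorization over $\Lambda[x_1,\ldots,x_k]$.
\end{prop}

\begin{pf}
Put $R'=\Lambda[x_1,\ldots,x_k]$ and $u(t)=g(tx_1,\ldots,tx_k)$. Let $Q\subset R'$ be the ideal generated by all $a$ for which $u(t+az)u(t)^{-1}$ has a factorization over $R'[t,z]$. By lemma~\ref{dilation}, $Q\not\subset\p$ whenever $u$ has a factorization over $R'_\p[t]$.

Suppose first that $\Lambda$ is a valuation ring with maximal ideal $\m$. Then $g(0)$ has a factorization. Intersecting $\Lambda$ with the field generated by the coefficients of $g$, we may assume that $\Lambda$ has finite rank. We use induction on the rank, for all $k$ at once, and for fixed rank induction on $k$. Define $S\subset R'$ as before, and let $\p$ be a prime disjoint from $S$. If $\mathfrak q=\p\cap\Lambda$ is not maximal, then $u$ has a factorization over $\Lambda_{\mathfrak q}[x_1,\ldots,x_k,t]$ by induction. If $\mathfrak q=\m$, then $\p=\m R'$, since every polynomial outside $\m R'$ is congruent modulo $\m R'$ to a unit multiple of an element of $S$. In this case $R'_\p$ is a valuation ring and proposition~\ref{valprop} applies. Hence $Q$ contains some $F\in S$, and $g$ has a factorization over $R'[1/F]$ by corollary~\ref{patch}. As in step~2, the substitution \eqref{nagata}, proposition~\ref{inversion} and patching reduce the number of variables.

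For general $\Lambda$, all localizations $\Lambda_{\p\cap\Lambda}$ are valuation rings. By the case just treated, $Q=R'$. Apply corollary~\ref{patch} with $F=1$ and put $t=1$.
\end{pf}

\noindent{\bf Proof of theorem~\ref{metric}\,(ii):} Suppose that $g_\nu\in\SL_n(R)$ have degree at most $d$ and that $\ell(g_\nu)/h_\nu\to\infty$, where $h_\nu=h(g_\nu)\geq 1$. Fix a nonprincipal ultrafilter on the index set. Let $\Lambda$ be the subring of the ultrapower of $\Z$ represented by the sequences $(a_\nu)$ with $\log(1+|a_\nu|)=O(h_\nu)$. The greatest common divisor of two integers, the cofactors and suitable B\'ezout coefficients are bounded by the larger of their absolute values. Therefore $\Lambda$ is a B\'ezout domain.

The $g_\nu$ define an element $g\in\SL_n(\Lambda[x_1,\ldots,x_k])$. By proposition~\ref{bezoutprop}, $g$ is the product of finitely many matrices $e_{ij}(ax^\alpha)$, $a\in\Lambda$, and $g(0)$. The corresponding identity holds for $g_\nu$ for infinitely many $\nu$. By the theorem of Lubotzky, Mozes and Raghunathan, $g_\nu(0)$ and the $e_{ij}(a_\nu)$ have length $O(h_\nu)$. By \eqref{comm}, so have the $e_{ij}(a_\nu x^\alpha)$. Hence $\ell(g_\nu)=O(h_\nu)$ along a subsequence, which is a contradiction. \hfill$\square$

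\section{Variants}\label{variants}

The same tools give a polynomial time version of the Quillen--Suslin theorem for unimodular vectors over $R$. We state it for columns.

\begin{theorem}
Given a unimodular column $v\in R^n$, one can compute in deterministic polynomial time a word $w$ in the generators of $\SL_n(R)$ with $v=w\eps_1$. In particular, $v$ is the first column of a matrix in $\SL_n(R)$ whose degree and height are polynomially bounded in those of $v$.
\end{theorem}

\begin{pf}
We use induction on $k$, starting with the Euclidean algorithm. Let $\delta=\gcd(v_3,\ldots,v_n)$. If $\delta=0$, then $(v_1,v_2)$ is unimodular; we make $v_3=1$ by theorem~\ref{asch} and are done. Otherwise put $\lambda=\delta/\gcd(\delta,v_2^e)$, where $e=1+\deg\delta+\lceil\log_2\|\delta\|\rceil$. A prime factor of $\delta$ divides exactly one of $v_2$ and $\lambda v_1$. After replacing $v_2$ by $v_2+\lambda v_1$, we therefore have $\gcd(v_2,\ldots,v_n)=1$. Lemma~\ref{test} produces $F\in S\cap(v_2,\ldots,v_n)$. Adding $x_k^NF$ to $v_1$, with $N>\deg v_1$, we achieve $v_1\in S$. After a substitution \eqref{nagata}, $v_1$ is monic in $x=x_1$ over $A=\Z[x_2,\ldots,x_k]$.

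Over $A_\p[x]$, corollary~\ref{coprime} makes $(v_1,v_2)$ unimodular by elementary operations, and then we can make $v_3=1$. So one can find a factorized matrix $u(x)$ over $A_\p[x]$ with $v=u(x)\eps_1$. By lemma~\ref{dilation}, one can find $a\notin\p$ and a factorized matrix over $A[x,z]$ which carries $v(x)$ to $v(x+az)$. Proposition~\ref{simulate} with $\Sigma=\{1\}$ and the substitutions in the proof of corollary~\ref{patch} give a factorized matrix over $R$ which carries $v|_{x=0}$ to $v$. We conclude by induction and by step~3 of section~\ref{mainsect}.
\end{pf}

\begin{thebibliography}{LMR2}
\bibitem[As]{As} M.~Aschenbrenner, {\it Ideal membership in polynomial rings over the integers}, J. Amer. Math. Soc. 17 (2004), 407--441.
\bibitem[Ba]{Ba} E.~H.~Bareiss, {\it Sylvester's identity and multistep integer-preserving Gaussian elimination}, Math. Comp. 22 (1968), 565--578.
\bibitem[B-L]{BL} B.~Beckermann, G.~Labahn, {\it A uniform approach for the fast computation of matrix-type Pad\'e approximants}, SIAM J. Matrix Anal. Appl. 15 (1994), 804--823.
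\bibitem[Br]{Br} W.~S.~Brown, {\it On Euclid's algorithm and the computation of polynomial greatest common divisors}, J. ACM 18 (1971), 478--504.
\bibitem[Ca]{Ca} L.~Caniglia, G.~Corti\~nas, S.~Dan\'on, J.~Heintz, T.~Krick, P.~Solern\'o, {\it Algorithmic aspects of Suslin's proof of Serre's conjecture}, Comput. Complexity 3 (1993), 31--55.
\bibitem[DDD]{DDD} J.~Della Dora, C.~Dicrescenzo, D.~Duval, {\it About a new method for computing in algebraic number fields}, EUROCAL '85, Lecture Notes in Comput. Sci. 204 (1985), 289--290.
\bibitem[F-G]{FG} N.~Fitchas, A.~Galligo, {\it Nullstellensatz effectif et conjecture de Serre (th\'eor\`eme de Quillen--Suslin) pour le calcul formel}, Math. Nachr. 149 (1990), 231--253.
\bibitem[Gr]{Gr} W.~B.~Gragg, {\it The Pad\'e table and its relation to certain algorithms of numerical analysis}, SIAM Rev. 14 (1972), 1--62.
\bibitem[G-M]{GM} S.~K.~Gupta, M.~P.~Murthy, {\it Suslin's work on linear groups over polynomial rings and Serre problem}, ISI Lecture Notes 8, 1980.
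\bibitem[vdK]{vdK} W.~van der Kallen, {\it $SL_3(\mathbb C[X])$ does not have bounded word length}, Lecture Notes in Math. 966 (1982), 357--361.
\bibitem[K-B]{KB} R.~Kannan, A.~Bachem, {\it Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput. 8 (1979), 499--507.
\bibitem[L-S]{LS} Y.~Lequain, A.~Simis, {\it Projective modules over $R[X_1,\ldots,X_n]$, $R$ a Pr\"ufer domain}, J. Pure Appl. Algebra 18 (1980), 165--171.
\bibitem[LMR1]{LMR1} A.~Lubotzky, S.~Mozes, M.~S.~Raghunathan, {\it Cyclic subgroups of exponential growth and metrics on discrete groups}, C. R. Acad. Sci. Paris 317 (1993), 735--740.
\bibitem[LMR2]{LMR2} A.~Lubotzky, S.~Mozes, M.~S.~Raghunathan, {\it The word and Riemannian metrics on lattices of semisimple groups}, Publ. Math. IH\'ES 91 (2000), 5--53.
\bibitem[M-Y]{MY} S.~Monceur, I.~Yengui, {\it Suslin's lemma for rings containing an infinite field}, Colloq. Math. 146 (2017), no.~1.
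\bibitem[P-W]{PW} H.~Park, C.~Woodburn, {\it An algorithmic proof of Suslin's stability theorem for polynomial rings}, J. Algebra 178 (1995), 277--298.
\bibitem[Qu]{Qu} D.~Quillen, {\it Projective modules over polynomial rings}, Invent. Math. 36 (1976), 167--171.
\bibitem[Ri]{Ri} T.~R.~Riley, {\it Navigating in the Cayley graphs of $SL_N(\Z)$ and $SL_N(\mathbb F_p)$}, Geom. Dedicata 113 (2005), 215--229.
\bibitem[Su]{Su} A.~A.~Suslin, {\it On the structure of the special linear group over polynomial rings}, Math. USSR Izv. 11 (1977), 221--238.
\end{thebibliography}
\end{document}
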